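# Level crossings of fractional Brownian motion for all Hurst indices: the crossing constant, local time and fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, Łochowski, Matsuda and Perkowski conjectured that the $1/H$-variation of fractional Brownian motion along level-crossing partitions is strictly larger than along deterministic partitions when $H<1/2$, and strictly smaller when $H>1/2$. We prove this for every $H\neq1/2$. The key observation is that the number of crossings of a strip is a submodular function of the path, which gives a Sudakov–Fernique inequality for crossings. We also prove Lévy's crossing construction of local time for all $H\in(0,1)$, uniformly in the level and with the optimal error exponent. We identify the second-order term on both sides of a transition at $H=1/3$. Finally, we recover the local time from the Minkowski content of level sets and from excursion counts.

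## 1. Introduction

Let $B$ be a fractional Brownian motion with $B_0=0$ and $E(B_t-B_s)^2=|t-s|^{2H}$, where $0<H<1$. Let $L_I(a)$ be its continuous occupation density on the time interval $I$, and put $L_t=L_{[0,t]}$. Throughout, $Z$ is a standard normal variable, $\varphi$ is its density, and $m_p=E|Z|^p$.

A *crossing* of $[a,b]$ by a continuous path $w$ is a time interval $[u,u']$ with $\{w_u,w_{u'}\}=\{a,b\}$ and $a<w<b$ on $(u,u')$. Let $N_I(w;a,b)$ be the number of crossings contained in $I$. It differs from twice the number of upcrossings by at most one. We write $N_t=N_{[0,t]}$ and omit $w$ when $w=B$. Set

$$
\mathrm{TV}^\epsilon_T(w)=\int_{\mathbb R}N_T(w;a,a+\epsilon)\,da,\qquad 
\mathfrak c_H=\lim_{T\to\infty}\frac1T\,E\,\mathrm{TV}^1_T(B).
$$

The first quantity is the truncated variation [12]. The limit exists by superadditivity and lies in $(0,\infty)$; see [4], and also Picard [16].

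### Previous results

For Brownian motion, $\mathfrak c_{1/2}=1$, and Lévy's theorem states that $\epsilon N_t(a,a+\epsilon)\to L_t(a)$. Chacon, Le Jan, Perkins and Taylor [1] proved this simultaneously for all levels. Kasahara [9] found the fluctuations and Khoshnevisan [10] the exact uniform rate. Perkins [15] constructed Brownian local time from the Minkowski content of the level sets.

For fractional Brownian motion, the best previous results are due to Das, Łochowski, Matsuda and Perkowski [4]:

* For every $H$, the $1/H$-variation along the successive hitting times of the grid $\epsilon_n\mathbb Z$ tends to $\mathfrak c_Ht$ almost surely, provided $\epsilon_n$ decays polynomially.
* For $H<1/2$, $\epsilon^{1/H-1}N_t(a,a+\epsilon)\to\mathfrak c_HL_t(a)$ almost surely, uniformly in $a$.

Along uniform deterministic partitions, the $1/H$-variation is $m_{1/H}\,t$. Cont and Perkowski [3] conjectured that level crossings produce the same constant. On the basis of simulations, [4] conjectured instead that $\mathfrak c_H>m_{1/H}$ for $H<1/2$ and $\mathfrak c_H<m_{1/H}$ for $H>1/2$. To our knowledge, this conjecture and Lévy's theorem for $H>1/2$ have remained open.

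Second-order limit theorems are known for the simpler functionals $\int f(B_s)\,ds$, by Hu, Nualart and Xu [6] and by Jaramillo, Nourdin, Nualart and Peccati [8]. They change character at $H=1/3$. For first-order results on discrete statistics see [13, 17], and for a Palm-measure approach to excursion lengths see [14].

### New results

**Theorem 1 (the conjecture of [4]).**

$$
\mathfrak c_H\ge e^{H(1-2H)/12}\,m_{1/H}>m_{1/H}\quad\text{for }0<H<\tfrac12,
\qquad
\mathfrak c_H<m_{1/H}\quad\text{for }\tfrac12<H<1 .
$$

Thus the two variations agree only for Brownian motion. The proof rests on the following general inequality.

**Theorem 2 (comparison of crossings).** Let $X,Y$ be continuous centered Gaussian processes on $[0,T]$ with $E(X_t-X_s)^2\le E(Y_t-Y_s)^2$ for all $s,t$. Then $E\,\mathrm{TV}^\epsilon_T(X)\le E\,\mathrm{TV}^\epsilon_T(Y)$ for every $\epsilon>0$.

The remaining results are stated on $[0,1]$, which by scaling is no restriction. Put

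$$
\mathcal E_t^\epsilon(a)=\epsilon^{1/H-1}N_t(a,a+\epsilon)-\mathfrak c_HL_t(a),\qquad
\mathcal E^\epsilon_*=\sup_{t\le1,\ a\in\mathbb R}|\mathcal E^\epsilon_t(a)|,\qquad
\rho_H=\min\Big\{1,\frac{1-H}{2H}\Big\}.
$$

**Theorem 3 (Lévy's theorem for all $H$, with the optimal exponent).** Let $0<H<1$. For every $\rho<\rho_H$, the variable $\sup_{0<\epsilon\le1}\epsilon^{-\rho}\mathcal E_*^\epsilon$ has finite moments of all orders. Conversely, $\|\mathcal E_*^\epsilon\|_4\ge c\,\epsilon^{\rho_H}$ for some $c>0$ and all $\epsilon\le 1$.

Moreover, almost surely,

$$
\sum_j (y_{j+1}-y_j)^{1/H}N_t(y_j,y_{j+1})\longrightarrow \mathfrak c_Ht \tag{1}
$$

as the mesh tends to zero, uniformly over $t\le1$ and over all partitions $(y_j)_{j\in\mathbb Z}$ of $\mathbb R$.

**Theorem 4 (second-order term).**

(i) If $H>1/3$, there is $\sigma_H\in(0,\infty)$ such that for each $a$, as $\epsilon\to0$,

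$$
\big(\epsilon^{-(1-H)/(2H)}\,\mathcal E^\epsilon_t(a)\big)_{t\le1}\longrightarrow\big(\sigma_H W'_{L_t(a)}\big)_{t\le 1}
$$

stably in law in $D[0,1]$. Here $W'$ is a Brownian motion independent of $B$.

(ii) If $H<1/3$ and $L_t(a)$ is replaced by $L_t(a+\epsilon/2)$ in the definition of $\mathcal E$, then the upper bound of Theorem 3 holds for all $\rho<\min\{2,\frac{1-H}{2H}\}$.

For $H<1/3$ the local time is differentiable in $a$ in $L^2$ (see [5, 8]). Part (ii) therefore gives $\epsilon^{-1}\mathcal E_t^\epsilon(a)\to\frac12\mathfrak c_H\,\partial_aL_t(a)$ in $L^2$. We do not identify the limit law at $H=1/3$.

Finally, let $\Gamma_t(a,r)$ be the Lebesgue measure of the $r/2$-neighbourhood of the level set $\{s\in[0,t]:B_s=a\}$. Let $G_t(a,r)$ be the number of excursions from $a$ that are contained in $[0,t]$ and last longer than $r$. Put $\mathfrak r_H=2E\max_{[0,1]}B$.

**Theorem 5 (level sets).** Let $0<H<1$. Almost surely, uniformly in $t\le1$ and $a\in\mathbb R$,

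$$
r^{-H}\Gamma_t(a,r)\to\mathfrak r_HL_t(a),\qquad r^{1-H}G_t(a,r)\to H\mathfrak r_HL_t(a)\qquad(r\downarrow0).
$$

Sections 2 and 3 prove Theorems 2 and 1. Sections 4–6 are independent of them, and derive Theorems 3–5 from a single estimate for path-dependent additive functionals.

## 2. Proof of Theorem 2

For $x\in\mathbb R^d$ and $a<b$, call $s\in\{0,1\}^d$ *admissible for $x$* if $s_i=0$ whenever $x_i<a$ and $s_i=1$ whenever $x_i>b$. Define

$$
n(x;a,b)=\min\Big\{\sum_{i<d}|s_{i+1}-s_i| : s\text{ admissible for }x\Big\}.
$$

This is the number of alternations of the sequence $x$ between $(-\infty,a)$ and $(b,\infty)$. Indeed, each alternation forces a jump of $s$, and no other jumps are needed.

If $s$ is admissible for $x$ and $s'$ for $x'$, then $s\vee s'$ is admissible for $x\vee x'$, and $s\wedge s'$ is admissible for $x\wedge x'$. On each edge $(i,i+1)$, the sequences $s\vee s'$ and $s\wedge s'$ together have no more jumps than $s$ and $s'$ together. Hence $n$ is submodular:

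$$
n(x\vee x';a,b)+n(x\wedge x';a,b)\le n(x;a,b)+n(x';a,b).
$$

It follows that $f(x)=\int n(x;a,a+\epsilon)\,da$ is submodular. It is unchanged when a constant is added to all coordinates, and $0\le f(x)\le d(\max x-\min x)$. It is continuous by dominated convergence.

Let $g$ be the convolution of $f$ with a Gaussian kernel. Then $\partial_i\partial_jg\le0$ for $i\ne j$, and $\sum_j\partial_i\partial_jg=0$.

We now use Gaussian interpolation, as in the proof of the Sudakov–Fernique inequality in [2]. Take $X,Y$ independent and sample them at $d$ increasing times. Integration by parts and the vanishing row sums give

$$
\frac{d}{du}Eg(\sqrt{1-u}\,X+\sqrt u\,Y)
=-\frac14\sum_{i\ne j}\big[E(Y_i-Y_j)^2-E(X_i-X_j)^2\big]\,
E\,\partial_i\partial_jg(\sqrt{1-u}\,X+\sqrt u\,Y)\ge0 .
$$

Removing the smoothing gives $Ef(X)\le Ef(Y)$.

When a continuous path $w$ is sampled on successive dyadic partitions of $[0,T]$, the count $n$ increases. Its limit is $N_T(w;a,b)$ unless $a$ or $b$ is a local extreme value of $w$, and there are only countably many such values. So $f$ increases to $\mathrm{TV}_T^\epsilon(w)$, and monotone convergence finishes the proof. ∎

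## 3. Proof of Theorem 1

We compare $B$ with diffusions whose crossing rates can be computed.

### 3.1. The case $H<1/2$

Put $q=1/(2H)>1$, $\nu=q-1$ and $J(r)=\int_0^1e^{ry^2}dy$. We first show that

$$
\mathfrak c_H\ge\Big(\frac q\nu\Big)^{\nu}\frac{(2r)^\nu}{J(r)}\qquad\text{for every }r>0. \tag{2}
$$

Let $U$ be the stationary Ornstein–Uhlenbeck process with covariance $e^{-|t-s|}$. Set

$$
d=2\sqrt r,\qquad \omega=(q/\nu)^\nu(2r)^q,\qquad X_t=U_{\omega t}/d .
$$

The derivative of $(1-e^{-x})^q$ on $[0,\infty)$ has maximum $(\nu/q)^\nu$. Thus $(1-e^{-x})^q\le(\nu/q)^\nu x$, and

$$
E(X_{s+t}-X_s)^2=\frac{1-e^{-\omega t}}{2r}\le t^{1/q}=t^{2H}.
$$

The generator of $U$ is $\varphi^{-1}(\varphi f')'$. By the scale and speed formula, the mean time for $U$ to travel from $u-d/2$ to $u+d/2$ and back is $\int_{-d/2}^{d/2}dy/\varphi(u+y)$. Each round trip contains two crossings. Theorem 2, the law of large numbers and Fatou's lemma give

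$$
\mathfrak c_H\ge\frac{2\omega}{d}\int_{\mathbb R}\Big(\int_{-d/2}^{d/2}\frac{dy}{\varphi(u+y)}\Big)^{-1}du
=\frac{2\omega}{d}\,E\Big[\Big(\int_{-d/2}^{d/2}e^{Zy+y^2/2}dy\Big)^{-1}\Big].
$$

The last integral has mean $dJ(r)$. By Jensen's inequality, $\mathfrak c_H\ge 2\omega/(d^2J(r))$, which is (2).

By Cauchy–Schwarz, $JJ''\ge (J')^2$. Hence $rJ'(r)/J(r)$ increases from $0$ to $\infty$, with positive derivative. Choose $r=r(\nu)$ so that it equals $\nu$. Since $m_{2q}=2^\nu\,\Gamma(q+\frac12)/\Gamma(\frac32)$, inequality (2) becomes

$$
\log\frac{\mathfrak c_H}{m_{1/H}}\ge D(\nu):=\nu\log\frac q\nu+\nu\log r-\log J(r)-\log\frac{\Gamma(q+\frac12)}{\Gamma(\frac32)} .
$$

We have $D(0+)=0$, because $r\sim3\nu$ as $\nu\to0$. Let $\psi$ be the digamma function. By the choice of $r$,

$$
D'(\nu)=\log\frac r\nu-\frac1q-\big(\psi(q+\tfrac12)-\log q\big).
$$

Integration by parts gives $2rJ'+J=e^r$. Differentiating, we get $2rJ''+3J'=2rJ'+J$. Divide by $J$ and use $J''/J\ge(J'/J)^2=\nu^2/r^2$. This yields

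$$
\frac r\nu\ge\frac{2\nu+3}{2\nu+1}=\frac{2q+1}{2q-1},
\qquad\text{hence}\qquad
\log\frac r\nu\ge\frac1q+\frac1{12q^3}.
$$

Also, $u/\sinh u\ge e^{-u^2/6}\ge1-u^2/6$, so

$$
\psi(q+\tfrac12)-\log q=\int_0^\infty e^{-qt}\Big(\frac1t-\frac1{2\sinh(t/2)}\Big)dt\le\frac1{24q^2}.
$$

Consequently

$$
D(\nu)\ge\int_1^q\Big(\frac1{12x^3}-\frac1{24x^2}\Big)dx=\frac1{24}\Big(\frac1q-\frac1{q^2}\Big)=\frac{H(1-2H)}{12}.
$$

### 3.2. The case $H>1/2$

Put $\alpha=2H-1\in(0,1)$ and $p=1/H=2/(1+\alpha)$. Suppose that $A,b>0$ satisfy

$$
t^{1+\alpha}\le At+b^2t^2\qquad\text{for all }t\ge0. \tag{3}
$$

By the weighted arithmetic–geometric mean inequality, (3) holds whenever

$$
\Big(\frac A{1-\alpha}\Big)^{1-\alpha}\Big(\frac{b^2}{\alpha}\Big)^{\alpha}\ge1. \tag{4}
$$

Consider $\sqrt A\,W_t+ht$, where $W$ is a Brownian motion. Its mean exit time from $(-1,1)$ is $\tanh(h/A)/h$. For any path,

$$
\mathrm{TV}^1_T(w)=\int_0^1\sum_{j\in\mathbb Z}N_T(w;y+j,y+j+1)\,dy,
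$$

and the sum counts the steps of the embedded walk on $y+\mathbb Z$. By the elementary renewal theorem, $\limsup_T T^{-1}E\,\mathrm{TV}^1_T\le h\coth(h/A)$ for this process. By superadditivity, the same bound holds for every $T$.

Now apply Theorem 2 to $B$ and $Y_t=\sqrt A\,W_t+bZt$, with $Z$ independent of $W$. Conditioning on $Z$ gives

$$
\mathfrak c_H\le E\big[bZ\coth(bZ/A)\big].
$$

We have $x\coth x\le1+x^2/3$. Also, $x\coth x-|x|$ is nonnegative and has integral $\pi^2/6$ over $\mathbb R$. Bounding the normal density by its maximum, we obtain

$$
\mathfrak c_H\le A+\frac{b^2}{3A},
\qquad
\mathfrak c_H\le m_1\Big(b+\frac{\pi^2A^2}{12\,b}\Big). \tag{5}
$$

The function $p\mapsto\log m_p$ is convex. With $\gamma$ denoting Euler's constant, its derivative is $\frac12(\log2-\gamma)>0$ at $p=1$, and $\frac12(2-\gamma-\log 2)<0.365$ at $p=2$. Therefore $m_p$ is strictly increasing on $[1,2]$, and the tangent at $p=2$ gives

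$$
(1+\alpha)\log m_p\ge-0.73\,\alpha. \tag{6}
$$

*Range $0<\alpha\le1/3$.* Choose $b^2=3\alpha A^2$ and $A^{1+\alpha}=3^{-\alpha}(1-\alpha)^{1-\alpha}$, so that (4) is an equality. The first bound in (5) equals $(1+\alpha)A$. Hence

$$
(1+\alpha)\log\mathfrak c_H\le(1+\alpha)\log(1+\alpha)+(1-\alpha)\log(1-\alpha)-\alpha\log3 .
$$

The first two terms on the right sum to

$$
\sum_{k\ge1}\frac{\alpha^{2k}}{k(2k-1)}\le\alpha^2+\frac{\alpha^4}{6(1-\alpha^2)}\le\frac{49}{144}\,\alpha .
$$

Since $49/144-\log3<-0.75$, inequality (6) gives $\mathfrak c_H<m_p$.

*Range $1/3\le\alpha\le1/2$.* Take $b=4/5$ and $A^2=25/108$. At $\alpha=1/3$, condition (4) reads $\frac{27}4A^2b^2\ge1$, which holds with equality. At $\alpha=1/2$ it reads $4Ab^2\ge1$, which also holds. Since $t^{1+\alpha}$ is convex in $\alpha$, inequality (3) holds on the whole range. The second bound in (5) gives $\mathfrak c_H<1.039\,m_1$. On the other hand,

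$$
m_p\ge m_{4/3}=2^{1/6}\,\Gamma(7/6)\,m_1>1.122\cdot0.927\,m_1>1.04\,m_1 .
$$

*Range $1/2\le\alpha<1$.* Take $A=1-\alpha$ and $b=\sqrt\alpha$, so that (4) is an equality. Then

$$
\frac{\pi^2A^2}{12\,b}=(1-b)\,\frac{\pi^2}{12}(1-b^2)\Big(1+\frac1b\Big)\le(1-b)\,\frac{\pi^2(1+\sqrt2)}{24}<1-b .
$$

By (5), $\mathfrak c_H<m_1<m_p$. This proves Theorem 1. ∎

## 4. Additive functionals at a fixed level

### 4.1. Conventions and statement

We use the Mandelbrot–Van Ness representation

$$
B_t=\kappa\int_{-\infty}^t\big[(t-s)^{H-1/2}-(-s)_+^{H-1/2}\big]\,dW_s .
$$

Let $\mathcal F_t$ be the completed $\sigma$-field generated by the increments of $W$ up to time $t$. We need three standard facts.

* **(F1)** For $v\ge0$, given $\mathcal F_v$, the variable $B_{v+M}$ is normal with variance $\kappa^2M^{2H}/(2H)$.
* **(F2)** On a unit interval, the Hölder seminorms of $B$ of order less than $H$ have all moments.
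* **(F3)** For every $m$, $\|L_I(a)\|_m\le C_m|I|^{1-H}$. For some positive exponent, the Hölder norm of $(t,a)\mapsto L_t(a)$ on $[0,1]\times\mathbb R$ has all moments.

Fact (F3) follows from the moment estimates in [5, 18] and Kolmogorov's criterion, since $L$ vanishes outside the range of $B$.

Let $n\ge3$ be a real parameter. For a random variable $X$ and a number $x>0$, write $X\prec x$ if

$$
\|X\|_m\le C_{m,\eta}\,n^\eta x\qquad\text{for all }m\ge1,\ \eta>0,
$$

uniformly in $n$ and in the times and levels involved. This relation is preserved by sums, products, conditional expectations, and maxima over polynomially many terms.

A variable is *negligible* if it is $\prec n^{-D}$ for every $D$. An event is negligible if its indicator is. If $X\prec x$, then $\{|X|>n^\eta x\}$ is negligible for each $\eta>0$.

Put $R=\lceil\log^2n\rceil+3$. A *local functional* is a Borel map $F:C[0,R]\to\mathbb R$, possibly depending on $n$, such that

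$$
F(w)=0\ \text{ if }\min|w|>1,\qquad F_k:=F(B_{k+\cdot}-a)\prec1
$$

uniformly in integers $k\ge0$ and in $a\in\mathbb R$. Define $\mu(F)=\int EF(x+B)\,dx$. Then

$$
|\mu(F)|\le\int\|F(x+B)\|_2\;P\big(\max\nolimits_{[0,R]}|B|\ge|x|-1\big)^{1/2}dx\prec1. \tag{7}
$$

Set

$$
\chi=\frac{1-H}2,\qquad \theta=\min\{H,1-H\},\qquad\beta=1-H-\theta=(1-2H)_+ .
$$

When $F$ is even, meaning $F(-w)=F(w)$, the results of this section also hold with $\theta=\min\{2H,1-H\}$ and $\beta=(1-3H)_+$.

**Proposition 6.** Let $F$ be a local functional. For integers $v\ge0$ and $1\le T\le n$, put

$$
S=\sum_{k=v}^{v+T-1}F_k-\mu(F)L_{[v,v+T]}(a).
$$

Then $S\prec T^{\max\{\chi,\beta\}}$ and $E[S\mid\mathcal F_v]\prec T^\beta$.

No continuity of $F$ is assumed. As in [4, 16], the necessary smoothing comes from Cameron–Martin shifts. We then use the dyadic martingale decomposition behind Lê's stochastic sewing lemma [11]. What makes all $H$ accessible is that only about $K^{1-H}$ out of $K$ blocks come near the level, and we keep this sparsity in the square function.

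### 4.2. A conditional local limit estimate

**Lemma 7.** If $F$ is local and $\mu(F)=0$, then $E[F_{v+M}\mid\mathcal F_v]\prec M^{-H-\theta}$ for integers $v\ge0$ and $1\le M\le n$.

*Proof.* **Truncation.** Let $k=v+M$, fix $\eta>0$, and put $\lambda=n^\eta$. Replace $F$ by $F\,1\{|F|\le\lambda,\ |w_0|\le\lambda\}$. This preserves evenness. If $F_k\ne0$, then $|B_k-a|\le1+\operatorname{osc}_{[k,k+R]}B\prec1$. So the replacement changes $F_k$ negligibly, and by (7) it also changes $\mu(F)$ negligibly.

In the rest of this proof, $\lesssim$ and $O(\cdot)$ allow a factor $C(\lambda R)^C$, with $C$ depending only on $H$. Such factors are harmless because $\eta$ is arbitrary.

**Cameron–Martin bounds.** Put $b=H-\frac12$ and $\phi_u(t)=(t+u)^b-u^b$. On $[0,R]$,

$$
\Delta:=B_{k+\cdot}-B_k=\tilde B+\kappa\int_{-\infty}^k\phi_{k-s}\,dW_s,
\qquad \tilde B_t=\kappa\int_k^{k+t}(k+t-s)^b\,dW_s .
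$$

The Cameron–Martin space $\mathcal H$ of $\tilde B$ consists of the functions $t\mapsto\kappa\int_0^t(t-s)^bg(s)\,ds$, with norm $\|g\|_{L^2[0,R]}$. We have

$$
\phi_u(t)=\frac{\sin\pi b}{\pi}\int_0^t(t-s)^b\,\frac{(u/s)^b}{s+u}\,ds .
$$

For $u>t$ this follows by expanding in powers of $1/u$ and evaluating beta integrals. It extends to all $u>0$ by analyticity. Since $|2b|<1$, it implies

$$
\|\phi_u\|_{\mathcal H}\lesssim\min\{u^{-1/2},\,u^{H-3/2}\}. \tag{8}
$$

Write $B_k-a=\sigma(G-z)$. Here $\sigma G=\kappa\int_v^k(k-s)^b\,dW_s$, the variable $G$ is standard normal, $\sigma=\kappa M^H/\sqrt{2H}$, and $z$ is $\mathcal F_v$-measurable. Define

$$
Y=\kappa\int_{-\infty}^v\phi_{k-s}\,dW_s,\qquad
h=E[G\Delta]=\frac{\kappa^2}{\sigma}\int_0^Mu^b\phi_u\,du,\qquad
\Delta^\circ=\Delta-Y-Gh .
$$

By (8), $Y$ is a Gaussian element of $\mathcal H$, and

$$
\|Y\|_{\mathcal H}\prec M^{H-1},\qquad \|h\|_{\mathcal H}\lesssim M^{-H}+M^{H-1}.
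$$

(For $H=1/2$, both $Y$ and $h$ vanish.)

The centered Gaussian process $\Delta^\circ$ is independent of $(\mathcal F_v,G)$. It is the sum of $\tilde B$ and a process independent of $\tilde B$. By the Cameron–Martin formula, for $f,f'\in\mathcal H$ and $j=1,2$,

$$
\Big|\frac{d^j}{dg^j}\,EF(x+\Delta^\circ+f'+gf)\Big|\le\lambda\|f\|_{\mathcal H}^j . \tag{9}
$$

**Expansion.** Put $\varepsilon_M=M^{-2H}+M^{H-1}$. By (9),

$$
\Psi(x,g):=EF(x+\Delta^\circ+gh)=\Psi_0(x)+g\Psi_1(x)+O(g^2\varepsilon_M),
$$

where $|\Psi_0|\lesssim1$ and $|\Psi_1|\lesssim\|h\|_{\mathcal H}$. All terms vanish for $|x|>\lambda$.

The process $\Delta$ has the law of $B$. Using (9) to remove $Y$, we get

$$
EF(x+B)=E\Psi(x,G)+O(\varepsilon_M)=\Psi_0(x)+O(\varepsilon_M).
$$

Hence $\int\Psi_0=\mu(F)+O(\varepsilon_M)$.

Now condition on $\mathcal F_v$, integrate over the value $x$ of $B_k-a$, and again remove $Y$:

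$$
\begin{aligned}
\sigma E[F_k\mid\mathcal F_v]
&=\int\varphi\Big(z+\frac x\sigma\Big)\Psi\Big(x,z+\frac x\sigma\Big)dx+O(\|Y\|_{\mathcal H})\\
&=\varphi(z)\mu(F)+\frac{\varphi'(z)}\sigma\int x\Psi_0(x)\,dx+z\varphi(z)\int\Psi_1(x)\,dx+O(\varepsilon_M+\|Y\|_{\mathcal H}).
\end{aligned}
$$

The second line is Taylor's formula. It uses $\sigma^{-2}+\sigma^{-1}\|h\|_{\mathcal H}\lesssim\varepsilon_M$, and its error is uniform in $z$.

The first term is negligible. The next two are $O(M^{-H}+M^{H-1})$, which proves the general case. If $F$ is even, then $\Psi(-x,-g)=\Psi(x,g)$. So $\Psi_0$ is even, $\Psi_1$ is odd, and those two terms vanish. ∎

### 4.3. Proof of Proposition 6

Let $\ell(w)=\lim_{j\to\infty}\frac j2\int_0^11\{|w_s|\le1/j\}\,ds$ when the limit exists and is finite, and $\ell(w)=0$ otherwise. This is an even local functional, with $\ell_k=L_{[k,k+1]}(a)$ and $\mu(\ell)=1$. Replacing $F$ by $F-\mu(F)\ell$, we may assume $\mu(F)=0$.

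For a block $I=\{i,\dots,i+M-1\}$ with $M\le n$, put $A_I=E[\sum_{k\in I}F_k\mid\mathcal F_i]$. Since $H+\theta\le1$, Lemma 7 gives

$$
A_I\prec\sum_{j=0}^{M-1}(1+j)^{-H-\theta}\prec M^\beta. \tag{10}
$$

This proves the second assertion.

For the first assertion, binary expansion reduces us to the case where $T$ is a power of two. For dyadic $M\le T$, let $\mathcal D_M$ be the partition of $\{v,\dots,v+T-1\}$ into $K=T/M$ consecutive blocks of length $M$. We claim that

$$
\sum_{I\in\mathcal D_M}A_I^2\prec M^{2\beta}K^{1-H},\qquad\sum_{k=v}^{v+T-1}F_k^2\prec T^{1-H}. \tag{11}
$$

Fix $\eta>0$. For $0\le j<K$, let $E_j=\{|B_{v+jM}-a|\le n^\eta M^H\}$. By (F1),

$$
P(E_j\mid\mathcal F_{v+j'M})\le Cn^\eta(1+j-j')^{-H}\qquad(j'\le j).
$$

Ordering the indices and conditioning successively, we obtain for every integer $m\ge1$

$$
E\Big(\sum_{j<K}1_{E_j}\Big)^m\le m!\,(Cn^\eta K^{1-H})^m. \tag{12}
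$$

Let $I$ be the block starting at $i=v+jM$. On $E_j^c$, all $F_k$ with $k\in I$ vanish unless $1+\operatorname{osc}_{[i,i+M+R]}B>n^\eta M^H$, which is a negligible event. As $E_j\in\mathcal F_i$, the variable $A_I1_{E_j^c}$ is negligible. Together with (10) and (12), this proves the first bound in (11). The second follows in the same way with $M=1$.

Let $\Sigma_M=\sum_{I\in\mathcal D_M}A_I$. Writing $I',I''$ for the two halves of $I$,

$$
\Sigma_M-\Sigma_{2M}=\sum_{I\in\mathcal D_{2M}}(A_{I'}+A_{I''}-A_I)
$$

is a sum of martingale differences. Burkholder's inequality and (11) give

$$
\Sigma_M-\Sigma_{2M}\prec M^\beta(T/M)^\chi\le T^{\max\{\chi,\beta\}}.
$$

Similarly, $S-\Sigma_1=\sum_k(F_k-E[F_k\mid\mathcal F_k])$ splits into $R$ martingale sums according to the residue of $k$ modulo $R$. So $S-\Sigma_1\prec T^\chi$. Finally, $\Sigma_T\prec T^\beta$ by (10). Adding these $O(\log n)$ bounds completes the proof. ∎

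## 5. Crossings and level sets

Put $S_I(a)=N_I(a,a+1)-\mathfrak c_HL_I(a)$. Distinct crossings have disjoint interiors, so

$$
0\le N_{[r,t]}-N_{[r,s]}-N_{[s,t]}\le1\qquad(r\le s\le t). \tag{13}
$$

**Lemma 8.** For real $v\ge0$ and $0\le T\le n$, and with $\beta=(1-2H)_+$,

$$
S_{[v,v+T]}(a)\prec(1+T)^{\max\{\chi,\beta\}},\qquad E[S_{[v,v+T]}(a)\mid\mathcal F_v]\prec(1+T)^\beta .
$$

If $L_I(a)$ is replaced by $L_I(a+\frac12)$, the same bounds hold with $\beta=(1-3H)_+$.

*Proof.* Let $F(w)$ count the crossings $[u,u']\subset[0,R]$ of the strip $[0,1]$ with $u<1$. Let $F_k^*$ count all crossings of $[a,a+1]$ by $B$ that start in $[k,k+1)$, whatever their duration.

If $C_k$ is the Hölder seminorm of order $H/2$ of $B$ on $[k,k+1]$, then $F_k\le F_k^*\le1+C_k^{2/H}$. So $F$ is local, by (F2). Moreover,

$$
0\le F_k^*-F_k\le1\{B_{k+j}\in[a,a+1]\text{ for }j=1,\dots,R\}.
$$

By (F1), $P(|B_{j+1}-B_j|\le1\mid\mathcal F_j)\le c_0$ for a constant $c_0<1$. Hence the probability of the event above, and also its integral over $a$, are at most $c_0^{R-1}$. This is negligible by the choice of $R$.

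By stationarity of increments, $\mu^*=\int EF_k^*\,da$ does not depend on $k$. For integers $T$,

$$
0\le\sum_{k<T}F_k^*-N_T(a,a+1)\le1\{B_T\in[a,a+1]\}.
$$

Integrating gives $|T\mu^*-E\,\mathrm{TV}_T^1(B)|\le1$. Thus $\mu^*=\mathfrak c_H$, and $\mu(F)-\mathfrak c_H$ is negligible.

Proposition 6 now proves the lemma for intervals with integer endpoints. For other intervals, the two end pieces contribute $\prec1$, by (13), (F2) and (F3). For the last assertion, use the strip $[-\frac12,\frac12]$, whose crossing functional is even. ∎

### Upper bounds in Theorems 3 and 4(ii)

Let $0<\delta\le1$ and $n=(4/\delta)^{1/H}$. Apply Lemma 8 to the fractional Brownian motion $t\mapsto\epsilon^{-1}B_{\epsilon^{1/H}t}$, where $\epsilon=b-a\in[\delta/4,2\delta]$. Since $1-H-\max\{\chi,\beta\}=H\rho_H$, we obtain for $t\le1$

$$
N_t(a,b)-\Lambda_t(a,b)\prec\delta^{1-1/H+\rho_H},\qquad\Lambda_t(a,b):=\mathfrak c_H(b-a)^{1-1/H}L_t(a). \tag{14}
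$$

We make this uniform by monotonicity, following the idea of [1]. The bound (14) holds for the maximum over a grid in $(t,a,b)$ of mesh about $n^{-K}$ with $|a|\le n+1$, for any fixed $K$.

The count $N_t(a,b)$ is nondecreasing in $t$ and $a$, and nonincreasing in $b$. For $|a|\le n$ and $b-a\in[\delta/2,\delta]$, it therefore lies between its values at two corners of a grid cell. By (F3), if $K$ is large, the maximal oscillation of $\Lambda$ over a cell is $\prec\delta^{1-1/H+\rho_H}$.

For $|a|>n$, both $N$ and $\Lambda$ vanish off the negligible event $\{\max_{[0,1]}|B|>n-2\}$. By (F2) and (F3), their suprema are $\prec n^C$ for some $C$, so this range contributes negligibly. We conclude that

$$
\sup_{\delta/2\le\epsilon\le\delta}\mathcal E_*^\epsilon\prec\delta^{\rho_H}.
$$

Summing over $\delta=2^{-j}$ proves the upper bound in Theorem 3. The same argument with the last assertion of Lemma 8 proves Theorem 4(ii).

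For a partition of mesh at most $\delta$, the sum in (1) differs from $\mathfrak c_H\sum_j(y_{j+1}-y_j)L_t(y_j)$ by at most $(\operatorname{osc}_{[0,1]}B+2\delta)\sup_{\epsilon\le\delta}\mathcal E_*^\epsilon$. These Riemann sums converge uniformly to $\mathfrak c_H\int L_t(a)\,da=\mathfrak c_Ht$. This proves (1).

### The lower bound in Theorem 3

Let $Q(\epsilon)=\int E[\mathcal E_1^\epsilon(a)^2]\,da$. The symmetry $B\mapsto-B$ shows that $Q(\epsilon)$ is unchanged if $L_1(a)$ is replaced by $L_1(a+\epsilon)$. By the triangle inequality and Plancherel's identity,

$$
\begin{aligned}
\frac{4Q(\epsilon)}{\mathfrak c_H^2}
&\ge E\int\big(L_1(a+\epsilon)-L_1(a)\big)^2da\\
&=\frac1{2\pi}\int|e^{i\epsilon\xi}-1|^2\iint_{[0,1]^2}e^{-\xi^2|t-s|^{2H}/2}\,ds\,dt\,d\xi
\ \ge\ c\int_1^{2/\epsilon}\epsilon^2\xi^{2-1/H}d\xi .
\end{aligned}
$$

Therefore

$$
Q(\epsilon)\ge c\max\{\epsilon^2,\epsilon^{1/H-1}\}=c\,\epsilon^{2\rho_H}. \tag{15}
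$$

On the other hand, $Q(\epsilon)\le E[(\mathcal E_*^\epsilon)^2(1+\operatorname{osc}_{[0,1]}B)]\le C\|\mathcal E_*^\epsilon\|_4^2$. This completes the proof of Theorem 3. ∎

### Proof of Theorem 5

For real $a,b$, in either order, define

$$
V_t(a,b,r)=\operatorname{Leb}\Big\{s\in[0,t]:\ \min_{[s,s+r]}B\le a,\ \max_{[s,s+r]}B\ge b\Big\}.
$$

This is monotone in each of its four arguments. For $|y|\le1$, the functional

$$
F(w)=\int_0^11\Big\{\min_{[s,s+1]}w\le0,\ \max_{[s,s+1]}w\ge y\Big\}\,ds
$$

is local, and $\mu(F)=E(\operatorname{osc}_{[0,1]}B-y)_+=\mathfrak r_H+O(|y|)$. By Proposition 6 and scaling, with $n$ of order $1/r$,

$$
r^{-H}V_t(a,b,r)-\mathfrak r_HL_t(a)\prec r^{H\rho_H}+r^{-H}|b-a|\qquad(t\le1,\ |b-a|\le r^H).
$$

Apply the grid argument above in the variables $(t,a,b,r)$, using only cells that meet the diagonal $a=b$. It shows that, almost surely, $r^{-H}V_t(a,a,r)\to\mathfrak r_HL_t(a)$ uniformly in $t\le1$ and $a$. Since $|\Gamma_t(a,r)-V_t(a,a,r)|\le2r$, the first assertion follows.

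Every level set is Lebesgue-null, because the occupation measure has a density. So for a nonempty level set,

$$
\Gamma_t(a,r)=r+\int_0^rG_t(a,u)\,du .
$$

It follows that $r^{-H}\int_0^rG_t(a,u)\,du\to\mathfrak r_HL_t(a)$ uniformly. As $G_t(a,\cdot)$ is nonincreasing, for $0<h<1$,

$$
\frac1{hr}\int_r^{(1+h)r}G_t(a,u)\,du\le G_t(a,r)\le\frac1{hr}\int_{(1-h)r}^rG_t(a,u)\,du .
$$

Multiply by $r^{1-H}$, let $r\to0$, and then let $h\to0$. Since $L$ is bounded on $[0,1]\times\mathbb R$, this proves the second assertion. ∎

## 6. Proof of Theorem 4(i)

Let $H>1/3$, so that $\beta=(1-2H)_+<\chi$. Put $\delta=(\chi-\beta)/4$. Below, $c$ denotes positive constants that depend only on $H$. The idea is to apply Proposition 6 a second time, now to the squared error.

**Step 1: blocks.** Take a real $M\in[n^{1-2\delta},n^{1-\delta}]$. Put $K=\lfloor n/M\rfloor$, $I_i=[iM,(i+1)M]$, and

$$
D_i=S_{I_i}(a)-E[S_{I_i}(a)\mid\mathcal F_{iM}],\qquad s_M^2=\frac1M\int E[S_{[0,M]}(x)^2]\,dx .
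$$

The $D_i$ are martingale differences. By Lemma 8 and (13), for $j\le K$,

$$
D_i\prec M^\chi,\qquad S_{[0,jM]}(a)-\sum_{i<j}D_i\prec Kn^\beta\le n^{\chi-2\delta}. \tag{16}
$$

In the same way, $\sum_{i<j}\big(D_i^2-S_{I_i}(a)^2\big)\prec n^{2\chi-2\delta}$.

By Lemma 8, $M^{-2\chi}S_{I_i}(a)^2\prec1$. This variable is therefore the value at time $i$ of a local functional of the fractional Brownian motion $t\mapsto M^{-H}B_{Mt}$, taken at level $M^{-H}a$. A change of variables shows that this functional has $\mu=s_M^2$. In particular, $s_M^2\prec1$ by (7). Proposition 6 gives

$$
\sum_{i<j}S_{I_i}(a)^2-s_M^2L_{jM}(a)\prec M^{2\chi}K^\chi\le n^{2\chi-\delta\chi}.
$$

Hence

$$
\sum_{i<j}D_i^2-s_M^2L_{jM}(a)\prec n^{2\chi-c}\qquad(j\le K). \tag{17}
$$

**Step 2: the limiting variance.** Take $a=0$ and $j=K$. The leftover interval $[KM,n]$ contributes $\prec M^\chi$ to $S$ and $\prec M^{2\chi}$ to $L$. By (16), (17), the orthogonality of the $D_i$ and scaling,

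$$
n^{-2\chi}E[S_{[0,n]}(0)^2]=s_M^2\,EL_1(0)+O(n^{-c}).
$$

The left side does not depend on $M$, and $EL_1(0)>0$. Consequently

$$
|s_M^2-s_{M'}^2|\le CM^{-c}\qquad\text{for }M\le M'\le M^\tau,\qquad\tau=\frac{1-\delta}{1-2\delta}>1 .
$$

Summing along the sequence $M^{\tau^j}$ shows that $s_M^2$ converges to a finite limit $\sigma_H^2$. By scaling, $s_M^2=\epsilon^{1-1/H}Q(\epsilon)$ with $\epsilon=M^{-H}$. So (15) gives $\sigma_H>0$.

**Step 3: martingale approximation.** Fix $a$, and set $n=\epsilon^{-1/H}$, $K=\lceil n^\delta\rceil$ and $M=n/K$. From now on, $S$ and $D_i$ refer to the process $t\mapsto n^HB_{t/n}$ at level $n^Ha$. The process in Theorem 4(i) is then $n^{-\chi}S_{[0,nt]}$.

In the original filtration, define the continuous martingale

$$
\mathcal M^n_t=n^{-\chi}E\Big[\sum_{i<K}D_i\,\Big|\,\mathcal F_t\Big],\qquad\text{so that}\qquad\mathcal M^n_{j/K}=n^{-\chi}\sum_{i<j}D_i .
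$$

On each interval $[j/K,(j+1)/K]$, both $\mathcal M^n$ and $n^{-\chi}S_{[0,nt]}$ have oscillation $\prec K^{-\chi}$. For $\mathcal M^n$ this is Doob's inequality. For $S$ it follows from Lemma 8 at integer offsets, with (13) and the monotonicity of $N$ and $L$ in between. Together with (16), this gives

$$
\sup_{t\le1}\big|n^{-\chi}S_{[0,nt]}-\mathcal M_t^n\big|\prec n^{-c}. \tag{18}
$$

The difference $\langle\mathcal M^n\rangle_{j/K}-n^{-2\chi}\sum_{i<j}D_i^2$ is a sum of martingale differences. By the Burkholder–Davis–Gundy inequality, (16) and (17), its second moment is at most

$$
Cn^{-4\chi}E\sum_{i<K}D_i^4\le Cn^{-4\chi}E\Big[\max_{i<K}D_i^2\sum_{i<K}D_i^2\Big]\prec K^{-2\chi}.
$$

By (17) and Step 2, it follows that

$$
\langle\mathcal M^n\rangle_t\to\sigma_H^2L_t(a)\quad\text{in probability, for every }t\le1. \tag{19}
$$

**Step 4: asymptotic orthogonality.** Let $\Xi$ be a bounded $(\mathcal F_t)$-martingale. By martingale representation, $d\langle\Xi\rangle$ is absolutely continuous. Put $O_\eta=\{s\in[0,1]:|B_s-a|<\eta\}$. The Kunita–Watanabe inequality gives

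$$
|\langle\mathcal M^n,\Xi\rangle_t|\le\Big(\langle\mathcal M^n\rangle_1\int_{O_\eta}d\langle\Xi\rangle\Big)^{1/2}+\Big(\langle\Xi\rangle_1\int_{[0,1]\setminus O_\eta}d\langle\mathcal M^n\rangle\Big)^{1/2}.
$$

The set $[0,1]\setminus O_\eta$ is closed and is not charged by $dL_s(a)$. By (19), the second term therefore tends to zero in probability as $n\to\infty$. In the first term, $\langle\mathcal M^n\rangle_1$ is tight, and $\operatorname{Leb}(O_\eta)\to0$ as $\eta\to0$. Hence $\langle\mathcal M^n,\Xi\rangle_t\to0$ in probability.

We conclude with Jacod's stable limit theorem [7, Theorem 2-1], in the following form. Suppose that continuous martingales $\mathcal M^n$ start at zero, that $\langle\mathcal M^n\rangle_t\to A_t$ in probability for a continuous process $A$, and that $\langle\mathcal M^n,\Xi\rangle_t\to0$ in probability for every bounded martingale $\Xi$. Then $\mathcal M^n$ converges stably in law to $W'_A$, where $W'$ is an independent Brownian motion.

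By (18) and (19), this proves Theorem 4(i). ∎

## References

1. R. V. Chacon, Y. Le Jan, E. Perkins, S. J. Taylor, *Generalised arc length for Brownian motion and Lévy processes*, Z. Wahrsch. Verw. Gebiete 57 (1981).
2. S. Chatterjee, *An error bound in the Sudakov–Fernique inequality*, arXiv:math/0510424.
3. R. Cont, N. Perkowski, *Pathwise integration and change of variable formulas for continuous paths with arbitrary regularity*, Trans. Amer. Math. Soc. Ser. B 6 (2019).
4. P. Das, R. Łochowski, T. Matsuda, N. Perkowski, *Level crossings of fractional Brownian motion*, arXiv:2308.08274.
5. D. Geman, J. Horowitz, *Occupation densities*, Ann. Probab. 8 (1980).
6. Y. Hu, D. Nualart, F. Xu, *Central limit theorem for an additive functional of the fractional Brownian motion*, arXiv:1111.4419.
7. J. Jacod, *On continuous conditional Gaussian martingales and stable convergence in law*, Séminaire de Probabilités XXXI (1997).
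8. A. Jaramillo, I. Nourdin, D. Nualart, G. Peccati, *Limit theorems for additive functionals of the fractional Brownian motion*, arXiv:2107.14294.
9. Y. Kasahara, *On Lévy's downcrossing theorem*, Proc. Japan Acad. Ser. A 56 (1980).
10. D. Khoshnevisan, *Exact rates of convergence to Brownian local time*, Ann. Probab. 22 (1994).
11. K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).
12. R. Łochowski, *On a generalisation of the Banach indicatrix theorem*, Colloq. Math. 148 (2017).
13. T. Matsuda, N. Perkowski, *An extension of the stochastic sewing lemma and applications to fractional stochastic calculus*, arXiv:2206.01686.
14. C. Mönch, *Universality for persistence exponents of local times of self-similar processes with stationary increments*, J. Theoret. Probab. 35 (2022).
15. E. Perkins, *A global intrinsic characterization of Brownian local time*, Ann. Probab. 9 (1981).
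16. J. Picard, *A tree approach to p-variation and to integration*, Ann. Probab. 36 (2008).
17. M. Podolskij, M. Rosenbaum, *Asymptotic behavior of local times related statistics for fractional Brownian motion*, arXiv:1710.08208.
18. Y. Xiao, *Hölder conditions for the local times and the Hausdorff measure of the level sets of Gaussian random fields*, Probab. Theory Related Fields 109 (1997).
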